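\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\gH}{\mathscr H}
\newcommand{\gL}{\mathscr L}
\newcommand{\gR}{\mathscr R}
\newcommand{\gJ}{\mathscr J}
\newcommand{\bd}{\mathbf d}
\newcommand{\br}{\mathbf r}
\newcommand{\bN}{\mathbf N}
\newcommand{\nab}{\widetilde\nabla}
\newcommand{\restr}{{\restriction}}
\newcommand{\Cong}{\operatorname{Cong}}
\newcommand{\CongH}{\Cong_{\gH}}
\newcommand{\ngen}[1]{\nabla\textup{\textsf{gen}}(#1)}
\newcommand{\Sep}[1]{\textup{\textsf{Sep}}(#1)}
\newcommand{\Sepz}[1]{\textup{\textsf{Sep}}^\zeta(#1)}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
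\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{A direct proof of the stacking theorem\\ for congruences on chains of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The stacking theorem of East and Ru\v{s}kuc describes the congruences on a
category or partial semigroup whose ideals form a chain, and on all sufficiently
large ideals, under certain separation hypotheses. We give a short,
self-contained proof of its most general form, which allows $\gH$-congruences and
chains of height $\omega$. Instead of building the congruence lattices one ideal
at a time, we take a single congruence and read off its form from one
$\gJ$-class. No theory of ideal extensions is needed, and finite and infinite
chains are treated by the same argument.

\medskip\noindent
\emph{Keywords}: Partial semigroups; categories; congruence lattices; chains of
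ideals; Green's relations; $\gH$-congruences.

\medskip\noindent
MSC: 20M10 (primary), 08A30, 20M17, 20M50.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sect:intro}

To know the quotients of a semigroup or category is to know its congruences, and
for many familiar examples these can be listed in full. Mal'cev did this for
transformation monoids \cite{Malcev1952} and matrix monoids \cite{Malcev1953}.
Later work includes that of Liber on symmetric inverse monoids \cite{Liber1953},
of Klimov on ideals of transformation monoids \cite{Klimov1977}, and of East,
Mitchell, Ru\v{s}kuc and Torpey on diagram monoids \cite{EMRT}. In finite degree
the answers look alike. With some exceptions in low rank, a congruence collapses
an ideal, is given by a normal subgroup on the next $\gJ$-class, and identifies
very little above that.

East and Ru\v{s}kuc \cite{ER} explained this resemblance. They consider a stable,
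regular partial semigroup with ideals $I_0\subset I_1\subset\cdots$ satisfying
certain generation and separation properties from some $I_k$ onwards. Their
\emph{stacking theorem} \cite[Theorem~4.2]{ER} obtains the congruence lattice of
each $I_r$, $r\geq k$, by piling normal subgroup lattices on top of that of $I_k$.
Its general form \cite[Theorem~10.8]{ER} also allows congruences contained in
Green's relation $\gH$, as is necessary for matrices and partial braids. Some
thirty classifications in \cite{ER} rest on these two results. Separation
properties have since been studied in \cite{BEMMR}, and a family for which they
fail in \cite{DER}, but we know of no other proof of the theorems themselves.

The proofs in \cite{ER} are inductions on whole lattices. A theorem on ideal
extensions \cite[Theorem~3.14]{ER} passes from the congruences on $I_{r-1}$ to
those on $I_r$. To apply it, one shows that every congruence found so far lifts,
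and computes what each normal subgroup at the new level generates further down.
In the general form, four cases are then needed to bring the output back into
the required shape, and height $\omega$ takes a further argument with two cases.
Most of these cases involve constructing a compatible sequence of normal
subgroups.

The purpose of this note is to show that all of this can be omitted. Given a
congruence $\kappa$, let $p\geq k$ be least such that $\kappa$ relates no element
of the top $\gJ$-class of $I_p$ to an element of $I_p$ outside its $\gH$-class. If
there is no such $p$, then $\kappa$ is universal. Otherwise, a descent shows that
\[
\kappa=\kappa\restr_{I_p}\cup(\kappa\cap\zeta),
\]
where $\zeta$ is the largest congruence contained in $\gH$. The second term is
already a congruence, so no sequence of subgroups has to be constructed. The
first is either a congruence on $I_k$, or collapses $I_{p-1}$ and is given by one
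normal subgroup. This is the asserted classification.

Several ingredients come from earlier work. Locating a congruence by the ideal
that it collapses is Mal'cev's method; see \cite[Section~6.3]{GM}. The use of the
separation properties in Step~1 of our main proof is that of
\cite[Lemmas~2.4 and~3.8]{ER}. A least index and an intersection with $\zeta$ also
occur in the height-$\omega$ part of the proof of \cite[Theorem~10.8]{ER}, after
the finite case has been settled by induction. The preparatory lemmas are known,
and are attributed where they appear. We prove them all, so that nothing is
imported from \cite{ER} or \cite{EMRT} except definitions.

Section~\ref{sect:pre} contains the background and three short lemmas.
Section~\ref{sect:chains} states the hypotheses and proves the main result,
Theorem~\ref{thm:main}, which is \cite[Theorem~10.8]{ER}; the stacking theorem
follows as Corollary~\ref{cor:stack}. We do not revisit the verification of the
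hypotheses in particular categories.

Our notation follows \cite{ER}, whose results are cited by their numbers in the
arXiv version. In particular, $\sigma\restr_X=\sigma\cap(X\times X)$ for a
relation $\sigma$, and $N\unlhd G$ means that $N$ is a normal subgroup of $G$.

\section{Categories and partial semigroups}\label{sect:pre}

We recall the basic notions in Sections~\ref{subsect:prelim}
and~\ref{subsect:cong}, and prove what we need about them in
Section~\ref{subsect:lemmas}.

\subsection{Preliminaries}\label{subsect:prelim}

A \emph{partial semigroup} is a set $S$ with two maps $\bd,\br$ into a set of
objects, and an associative product $xy$ that is defined exactly when
$\br(x)=\bd(y)$ and satisfies $\bd(xy)=\bd(x)$ and $\br(xy)=\br(y)$. Semigroups
and small categories are examples. Adjoining any missing identities gives a
category $S^1$. Products are written only when they are defined. We write
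$x\sim y$ if $\bd(x)=\bd(y)$ and $\br(x)=\br(y)$. An \emph{ideal} is a non-empty
subset $I$ with $S^1IS^1\subseteq I$.

Green's relations are given by
\[
x\mathrel\gR y\Leftrightarrow xS^1=yS^1,\qquad
x\mathrel\gL y\Leftrightarrow S^1x=S^1y,\qquad
x\mathrel\gJ y\Leftrightarrow S^1xS^1=S^1yS^1,
\]
and $\gH=\gR\cap\gL$. The $\gJ$-classes are ordered by inclusion of the ideals
that they generate, and $H_x$ is the $\gH$-class of $x$. If $x\mathrel\gH y$,
then $y\in xS^1\cap S^1x$. It follows that $x\sim y$, and that for $u,v\in S^1$,
\begin{equation}\label{eq:fix}
ux=x\ \Rightarrow\ uy=y \qquad\text{and}\qquad xv=x\ \Rightarrow\ yv=y.
\end{equation}
For an idempotent $e$, the class $H_e$ is the group of units of the monoid $eSe$.

We call $S$ \emph{regular} if each $x\in S$ satisfies $x=xx'x$ for some $x'\in S$.
The $\gJ$-class of $x$ then contains the idempotent $xx'$. A $\gJ$-class $D$ is
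\emph{stable} if, for all $x\in D$ and $a\in S^1$,
\[
xa\in D\ \Rightarrow\ xa\mathrel\gR x \qquad\text{and}\qquad
ax\in D\ \Rightarrow\ ax\mathrel\gL x.
\]
We call $S$ stable if all of its $\gJ$-classes are.

\subsection{Congruences}\label{subsect:cong}

A \emph{translate} of a pair $(x,y)$ with $x\sim y$ is a pair $(axb,ayb)$ with
$a,b\in S^1$. A \emph{congruence} is an equivalence that is contained in $\sim$
and closed under taking translates, and $\Cong(S)$ is the lattice of congruences.
Two facts are immediate. First, the congruence $\Omega^\sharp$ generated by a set
$\Omega\subseteq{\sim}$ is the equivalence generated by the translates of the
members of $\Omega$. Second, \emph{an equivalence that is a union of congruences
is a congruence}.

Let $\Delta_S$ be the equality relation on $S$, and for $X\subseteq S$ put
$\nab_X={\sim}\restr_X$. Thus $\nab_S$ is the largest congruence, and each ideal
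$I$ gives the \emph{Rees congruence} $R_I=\nab_I\cup\Delta_S$. A congruence
$\sigma$ on $I$ is \emph{liftable} to $S$ if $\sigma\cup\Delta_S$ is a congruence
on $S$.

An \emph{$\gH$-congruence} is a congruence contained in $\gH$, and $\CongH(S)$ is
the set of these. By the usual construction \cite[Section~1.5]{Howie}, there is a
largest one:
\[
\zeta_S=\{(x,y)\in\gH:\text{every translate of $(x,y)$ lies in $\gH$}\}.
\]
Indeed, this is an equivalence, is closed under taking translates, and contains
every $\gH$-congruence.

\subsection{Useful lemmas}\label{subsect:lemmas}

The first lemma lets us pass freely to ideals; compare
\cite[Lemmas~2.1 and~10.2]{ER}.

\begin{lemma}\label{lem:ideal}
An ideal $I$ of a regular partial semigroup $S$ is regular, and its Green's
relations and $\gJ$-order are the restrictions of those of $S$. An $\gH$-related
pair from $I$ has the same translates in $I$ as in $S$. In particular,
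$\zeta_I=\zeta_S\restr_I$.
\end{lemma}

\begin{proof}
Let $x\in I$, with $x=xx'x$. Then $x=x(x'xx')x$ and $x'xx'\in I$, so $I$ is
regular. Put $f=xx'$ and $f'=x'x$. For $a,b\in S^1$ we have $ax=(af)x$ and
$xb=x(f'b)$, where $af,f'b\in I$. So $x$ generates the same left, right and
two-sided ideals in $I$ as in $S$. If $y\mathrel\gH x$, then $y=fyf'$ by
\eqref{eq:fix}, so translating $(x,y)$ by $a,b$ is the same as translating it by
$af,f'b$.
\end{proof}

The second is a form of Green's Lemma \cite{Green}.

\begin{lemma}\label{lem:green}
Let $D$ be a stable $\gJ$-class and let $(x,y)\in\gH\restr_D$. If $axb\in D$, then
$(axb,ayb)$ lies in $\gH$ and has $(x,y)$ as a translate.
\end{lemma}

\begin{proof}
Since $ax$ lies between $x$ and $axb$ in the $\gJ$-order, it is in $D$. By
stability, $x=cax$ for some $c\in S^1$, and then $y=cay$ by \eqref{eq:fix}. Thus
$ax\mathrel\gL x\mathrel\gL y\mathrel\gL ay$, while $x\mathrel\gR y$ gives
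$ax\mathrel\gR ay$. So $(ax,ay)\in\gH\restr_D$, and left multiplication by $c$
returns $(x,y)$. Now apply the dual argument to $(ax,ay)$ and $b$.
\end{proof}

Let $D$ be a stable $\gJ$-class of $S$ containing an idempotent $e$, and put
$G=H_e$. Let $I$ be the set of elements strictly below $D$, which is an ideal or
empty. For $N\unlhd G$, define
\[
\nu_N=\{(agb,ahb):g,h\in N,\ a,b\in S^1\}\cap(D\times D)
\qquad\text{and}\qquad R_{I,N}=\nab_I\cup\nu_N\cup\Delta_S.
\]
The facts in the third lemma appear in \cite[Lemma~3.17 and
Proposition~3.23]{EMRT} and \cite[Lemmas~2.8 and~2.9]{ER}. We save work by using
part (i) to prove part (ii).

\begin{lemma}\label{lem:nu}
With this notation, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\kappa$ is a congruence with $\kappa\restr_D\subseteq\gH$, then
$N=\{g\in G:(e,g)\in\kappa\}$ is normal in $G$, and $\kappa\restr_D=\nu_N$.
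\item For each $N\unlhd G$, the relation $R_{I,N}$ is a congruence, and $\nu_N$ is
an equivalence on $D$, contained in $\gH$, in which the class of $e$ is $N$.
\end{enumerate}
In particular, $\nu_N\subseteq\nu_{N'}$ if and only if $N\leq N'$.
\end{lemma}

\begin{proof}
(i) As $\kappa\restr_G$ is a congruence on a group, $N$ is normal. From
$N\times N\subseteq\kappa$ we get $\nu_N\subseteq\kappa\restr_D$. Conversely, let
$(x,y)\in\kappa\restr_D$, and choose $a,b$ with $axb=e$. By Lemma~\ref{lem:green},
the pair $(e,ayb)\in\kappa$ lies in $\gH$, hence in $N\times N$, and has $(x,y)$
as a translate. So $(x,y)\in\nu_N$.

(ii) By Lemma~\ref{lem:green}, $\nu_N\subseteq\gH$, and every translate of a pair
from $N\times N$ lies in $\nab_I$ or in $\nu_N$. So the congruence $\kappa$
generated by $\nab_I\cup(N\times N)$ is the equivalence generated by
$\nab_I\cup\nu_N$. Hence $\kappa=\nab_I\cup\kappa\restr_D\cup\Delta_S$, with
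$\kappa\restr_D\subseteq\gH$. By (i), it remains to show that the $\kappa$-class
of $e$, which contains $N$, is no larger than $N$.

Suppose a pair $(agb,ahb)\in\nu_N$, with $g,h\in N$, has an entry in $G$. Then
both entries are in $G$, so the pair equals $(ugv,uhv)$, where $u=eae$ and
$v=ebe$. Now $u$ lies between $e$ and $ugv$ in the $\gJ$-order, so $u\in D$, and
stability applied to $u=e(ae)=(ea)e$ gives $u\in G$. Likewise $v\in G$. As $N$ is
normal, $ugv$ and $uhv$ both lie in the coset $uvN$. So no sequence of
$\nu_N$-steps leads out of $N$.
\end{proof}

\section{Chains of ideals}\label{sect:chains}

Section~\ref{subsect:sep} gives the hypotheses of the theorem,
Section~\ref{subsect:H} describes the $\gH$-congruences, and
Section~\ref{subsect:main} contains the theorem and its proof.

\subsection{Generation and separation properties}\label{subsect:sep}

\begin{defn}\label{defn:chain}
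Let $\xi\in\{1,2,\ldots,\omega\}$. A \emph{chain of ideals} of \emph{height} $\xi$
is a stable, regular partial semigroup $U$ whose $\gJ$-classes are
$D_0<D_1<\cdots$, indexed by $0\leq q<\xi$. We put $I_r=D_0\cup\cdots\cup D_r$ for
$r<\xi$, and $I_\omega=U$ if $\xi=\omega$.
\end{defn}

From now on $U$ is a chain of ideals. For each $q<\xi$, fix an idempotent
$e_q\in D_q$, and let $G_q$ be its $\gH$-class. By Lemma~\ref{lem:ideal}, each
$I_r$ is itself a chain of ideals, and Green's relations, the relations $\nu_N$
and the congruence $\zeta$ may be computed in $I_r$ or in $U$. The relations $R_I$
and $R_{I,N}$ are always formed in the partial semigroup whose congruences are
being described.

Call $(x,y)$ a \emph{break at level $t$} if $x\in D_t$, $y\in I_t\setminus H_x$
and $x\sim y$. Say that a congruence \emph{breaks $D_t$} if it contains such a
pair. In these terms, \cite[Definitions~3.2, 3.4 and~10.6]{ER} read as follows
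for the ideals of $U$.

\begin{defn}\label{defn:sep}
Let $t<\xi$. Property $\ngen{I_t}$ holds if each break at level $t$ generates
$\nab_{I_t}$ as a congruence on $I_t$.

For $t\geq1$, property $\Sepz{I_t}$ holds if, whenever $x\in D_t$, $y\in I_t$ and
$x\sim y$, the congruence $\tau$ on $I_t$ generated by $(x,y)$ satisfies:
\begin{itemize}[leftmargin=16mm]
\item[(S1)] if $y\in I_{t-1}$, then $\tau$ breaks $D_{t-1}$;
\item[(S2)] if $y\in D_t\setminus H_x$, then $\tau$ relates some element of $D_t$
to some element of $I_{t-1}$;
\item[(S3)$^\zeta$] if $y\in H_x$ and $(x,y)\notin\zeta$, then $\tau$ breaks
$D_{t-1}$.
\end{itemize}
Property $\Sep{I_t}$ is the same, with (S3)$^\zeta$ strengthened to:
\begin{itemize}[leftmargin=16mm]
\item[(S3)] if $y\in H_x$ and $y\neq x$, then $\tau$ breaks $D_{t-1}$.
\end{itemize}
\end{defn}

\subsection{\texorpdfstring{$\gH$}{H}-congruences}\label{subsect:H}

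For an $\gH$-congruence $\theta$ on $U$, let $\bN(\theta)_q\unlhd G_q$ be the
$\theta$-class of $e_q$. By Lemma~\ref{lem:nu}(i),
$\theta=\bigcup_q\nu_{\bN(\theta)_q}$. Put $Z_q=\bN(\zeta)_q$. If $N\unlhd G_q$ and
$N\leq Z_q$, then $\nu_N^\sharp\subseteq\zeta$ is an $\gH$-congruence, and we put
$N^{\downarrow_p}=\bN(\nu_N^\sharp)_p$. This group is trivial for $p>q$, since
$\nu_N^\sharp\subseteq R_{I_q}$.

An \emph{NZ-tuple} is a tuple $\bN=(N_q)_{q<\xi}$ with $N_q\unlhd G_q$ and
$N_q\leq Z_q$ for all $q$, and with $N_q^{\downarrow_p}\leq N_p$ whenever
$p\leq q$. Write $\Theta(\bN)=\bigcup_q\nu_{N_q}$. The following is
\cite[Proposition~10.5]{ER} for chains of ideals.

\begin{prop}\label{prop:H}
The $\gH$-congruences on $U$ are the relations $\Theta(\bN)$ with $\bN$ an
NZ-tuple.
\end{prop}

\begin{proof}
Every $\gH$-congruence has the form $\Theta=\bigcup_q\nu_{N_q}$ with
$N_q\unlhd G_q$ and $N_q\leq Z_q$. Every $\Theta$ of this form is an equivalence
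contained in $\gH$. If it is a congruence, then it contains each
$\nu_{N_q}^\sharp$. If it contains each $\nu_{N_q}^\sharp$, then it is their
union, and so is a congruence. Finally, $\nu_{N_q}^\sharp\subseteq\Theta$ says
exactly that $N_q^{\downarrow_p}\leq N_p$ for all $p\leq q$.
\end{proof}

\subsection{Congruences on chains of ideals}\label{subsect:main}

\begin{thm}[East and Ru\v{s}kuc]\label{thm:main}
Let $U$ be a chain of ideals of height $\xi$, and let $0\leq k<\xi$. Assume that
every congruence on $I_k$ is liftable to $U$, that $\ngen{I_k}$ holds, and that
$\Sepz{I_t}$ holds for all $k<t<\xi$. Let $k\leq r<\xi$, or let $r=\xi=\omega$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The $\gH$-congruences on $I_r$ are the relations $\Theta(\bN)$ with $\bN$ an
NZ-tuple in $I_r$.
\item The congruences on $I_r$ are $\nab_{I_r}$ and the following relations, in
which $\theta\in\CongH(I_r)$:
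\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sigma\cup\theta$, where $\sigma\in\Cong(I_k)$ and
$\theta\restr_{I_k}\subseteq\sigma$;
\item $R_{I_q,N}\cup\theta$, where $k\leq q<r$, $N\unlhd G_{q+1}$ and
$\bN(\theta)_{q+1}\leq N$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
The hypotheses pass from $U$ to $I_r$, so we may assume that $I_r=U$. Part (i) is
then Proposition~\ref{prop:H}.

Each relation in (a) or (b) is a union of two congruences $\rho\cup\theta$, where
$\rho$ is $\sigma\cup\Delta_U$ or $R_{I_q,N}$. With $s=k$ or $s=q+1$ respectively,
$\rho$ is trivial outside $I_s$, and $\theta\restr_{I_s}\subseteq\rho$. As
$\theta\subseteq\gH$, the relation $\rho\cup\theta$ is therefore the disjoint
union of the equivalences $\rho\restr_{I_s}$ and $\theta\restr_{U\setminus I_s}$.
So it is an equivalence, and hence a congruence.

Conversely, let $\kappa$ be a congruence on $U$. For any pair in
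$\kappa\restr_{I_t}$, the congruence that it generates on $I_t$ is contained in
$\kappa$. Thus, for $k<t<\xi$, the separation properties give:
\begin{itemize}[leftmargin=10mm]
\item[(A)] If $\kappa$ breaks $D_t$, then it relates every element of $D_t$ to an
element of $I_{t-1}$.
\item[(B)] If $\kappa$ contains a pair $(x,y)\notin\zeta$ with $x\in D_t$ and
$y\in I_t$, then it breaks $D_{t-1}$.
\end{itemize}
For (A), using (S2) if necessary, take $(x,y)\in\kappa$ with $x\in D_t$ and
$y\in I_{t-1}$. Every element of $D_t$ has the form $axb$, and is related to
$ayb\in I_{t-1}$. For (B), use (S1) if $y\in I_{t-1}$, use (S2) and then (S1) if
$y\in D_t\setminus H_x$, and use (S3)$^\zeta$ if $y\in H_x$.

Let $p\geq k$ be the least index such that $\kappa$ does not break $D_p$, with
$p=\xi$ if there is none.

\step{Step 1: below $p$.}
We claim that $\nab_{I_t}\subseteq\kappa$ whenever $k\leq t<p$. For such a $t$,
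the congruence $\kappa$ breaks $D_k,\ldots,D_t$. It contains $\nab_{I_k}$ by
$\ngen{I_k}$, and by repeated use of (A) it relates every element of $I_t$ to an
element of $I_k$. Since $\kappa\subseteq{\sim}$, the claim follows. If $p=\xi$,
this gives $\kappa=\nab_U$, so assume from now on that $p<\xi$.

\step{Step 2: above $p$.}
Suppose that $(x,y)\in\kappa\setminus\zeta$, with $x\in D_t$, $y\in I_t$ and
$t>p$. By (B), $\kappa$ breaks $D_{t-1}$. A break never lies in $\zeta$, so we can
repeat (B) until $\kappa$ breaks $D_p$, a contradiction. Hence every pair in
$\kappa$ lies in $I_p\times I_p$ or in $\zeta$. That is,
\[
\kappa=\kappa\restr_{I_p}\cup\theta,\qquad\text{where }
\theta=\kappa\cap\zeta\in\CongH(U).
\]

\step{Step 3: at $p$.}
If $p=k$, this is form (a), with $\sigma=\kappa\restr_{I_k}$. Suppose that $p>k$.
Since $\kappa$ does not break $D_p$, it relates no element of $D_p$ to one of
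$I_{p-1}$, and $\kappa\restr_{D_p}\subseteq\gH$. By Step~1 and
Lemma~\ref{lem:nu}(i), $\kappa\restr_{I_p}=\nab_{I_{p-1}}\cup\nu_N$ for some
$N\unlhd G_p$. So $\kappa=R_{I_{p-1},N}\cup\theta$, and $\bN(\theta)_p\leq N$
because $\theta\subseteq\kappa$. This is form (b), with $q=p-1$.
\end{proof}

The stacking theorem \cite[Theorem~4.2]{ER} is a special case, as was already
observed in \cite{ER}.

\begin{cor}\label{cor:stack}
If the hypotheses of Theorem~\ref{thm:main} hold with $\Sep{I_t}$ in place of
$\Sepz{I_t}$, then for the same values of $r$,
\[
\Cong(I_r)=\{\sigma\cup\Delta_{I_r}:\sigma\in\Cong(I_k)\}
\cup\{R_{I_q,N}:k\leq q<r,\ N\unlhd G_{q+1}\}\cup\{\nab_{I_r}\}.
\]
\end{cor}

\begin{proof}
Theorem~\ref{thm:main} applies, since (S3) implies (S3)$^\zeta$. For $t>k$, (S3)
also shows that a congruence relating two distinct $\gH$-related elements of $D_t$
is not contained in $\gH$. So every $\gH$-congruence $\theta$ is trivial outside
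$I_k$. The relations in (a) and (b) are therefore unchanged when $\theta$ is
replaced by $\Delta_{I_r}$, which is always an allowed choice.
\end{proof}

\begin{rem}
The stacked shape of the lattice in Corollary~\ref{cor:stack} can be read off
directly. The first family is a copy of $\Cong(I_k)$ with greatest element
$R_{I_k}$. For fixed $q$, Lemma~\ref{lem:nu} shows that the $R_{I_q,N}$ form a copy
of the normal subgroup lattice of $G_{q+1}$. Its least element is $R_{I_q}$, and
its greatest element is contained in $R_{I_{q+1}}$.
\end{rem}

\begin{rem}
Liftability was used only to check that the relations in (a) are congruences.
Without that hypothesis, Theorem~\ref{thm:main} and Corollary~\ref{cor:stack}
remain true when $\sigma$ ranges over those congruences on $I_k$ that are liftable
to $I_r$. Indeed, the relation $\sigma=\kappa\restr_{I_k}$ in Step~3 is always
liftable, because $\sigma\cup\Delta_{I_r}=\kappa\cap R_{I_k}$.
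\end{rem}

\begin{rem}
We have not needed the extension theorem \cite[Theorem~3.14]{ER}, but the same
arguments recover it. Let $T$ be any partial semigroup whose greatest $\gJ$-class
$D$ is stable and contains a group $\gH$-class $G$, and put $S=T\setminus D$. By
Lemma~\ref{lem:nu}(i), a congruence contained in $R_{S,G}$ has the form
$\sigma\cup\nu_N$, where $\sigma$ is liftable and contains $\nu_N^\sharp\restr_S$.
Conversely, each such relation is an equivalence, and is the union of the
congruences $\sigma\cup\Delta_T$ and $\nu_N^\sharp\subseteq R_{S,N}$.

Now read Definition~\ref{defn:sep} with $T$, $S$ and their greatest $\gJ$-classes
in place of $I_t$, $I_{t-1}$, $D_t$ and $D_{t-1}$. A congruence not contained in
$R_{S,G}$ breaks $D$, and so equals $\nab_T$ if $\ngen T$ holds. If $\Sep T$ and
$\ngen S$ hold, then as in (B), a congruence not contained in $R_S$ contains
$\nab_S$. It is then some $R_{S,N}$ if it does not break $D$, and is $\nab_T$, as
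in (A), if it does.
\end{rem}

\begin{thebibliography}{99}
\footnotesize

\bibitem{BEMMR}
M.~Brookes, J.~East, C.~Miller, J.~D. Mitchell, and N.~Ru\v{s}kuc.
Heights of one- and two-sided congruence lattices of semigroups.
\emph{Pacific J. Math.}, 333(1):17--57, 2024.

\bibitem{DER}
I.~Dolinka, J.~East, and N.~Ru\v{s}kuc.
Congruences of maximum regular subsemigroups of variants of finite full
transformation semigroups. 2024, \texttt{arXiv:2403.05191}.

\bibitem{EMRT}
J.~East, J.~D. Mitchell, N.~Ru\v{s}kuc, and M.~Torpey.
Congruence lattices of finite diagram monoids.
\emph{Adv. Math.}, 333:931--1003, 2018.

\bibitem{ER}
J.~East and N.~Ru\v{s}kuc.
Congruence lattices of ideals in categories and (partial) semigroups.
\emph{Mem. Amer. Math. Soc.}, 284(1408), 2023, \texttt{arXiv:2001.01909}.

\bibitem{GM}
O.~Ganyushkin and V.~Mazorchuk.
\emph{Classical finite transformation semigroups, an introduction}.
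Springer, London, 2009.

\bibitem{Green}
J.~A. Green.
On the structure of semigroups.
\emph{Ann. of Math. (2)}, 54:163--172, 1951.

\bibitem{Howie}
J.~M. Howie.
\emph{Fundamentals of semigroup theory}.
Oxford University Press, New York, 1995.

\bibitem{Klimov1977}
V.~N. Klimov.
Congruences of globally idempotent semigroups.
\emph{Ural. Gos. Univ. Mat. Zap.}, 10(3):73--105, 1977.

\bibitem{Liber1953}
A.~E. Liber.
On symmetric generalized groups.
\emph{Mat. Sbornik N.S.}, 33(75):531--544, 1953.

\bibitem{Malcev1952}
A.~I. Mal'cev.
Symmetric groupoids.
\emph{Mat. Sbornik N.S.}, 31(73):136--151, 1952.

\bibitem{Malcev1953}
A.~I. Mal'cev.
Multiplicative congruences of matrices.
\emph{Doklady Akad. Nauk SSSR (N.S.)}, 90:333--335, 1953.

\end{thebibliography}

\end{document}
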